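\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Co}{\mathrm{co}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\RD}{\mathcal{RD}}
\newcommand{\RDin}{\mathcal{RD}_{\mathrm{in}}}
\newcommand{\prf}{\noindent{\bf Proof}: }
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Greedy Proof of the Gaussian Many-Help-One Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several encoders separately compress correlated Gaussian sources, and a
decoder estimates one of the sources under squared error. Tavildar,
Viswanath and Wagner proved that Gaussian quantization followed by binning
attains the whole rate-distortion region whenever the sources can be
embedded in a Gauss-Markov tree. We give a short proof of their theorem.
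Starting from an arbitrary code, we turn on Gaussian test channels one at a
time, and strengthen each until some node on its path to the root is
described as well as the code describes it. An induction on the tree shows
that these channels do at least as well as the code. The argument covers
every tree, with encoders at arbitrary nodes, and degenerate sources require
no limiting step.
\end{abstract}

\section{Introduction}

This paper concerns the Gaussian many-help-one problem, which has the
following ingredients. Logarithms are natural throughout.
\begin{itemize}
\item {\em Sources}: The variables $y_1,\ldots,y_N$ are jointly Gaussian with
mean zero, and $n$ independent copies of this vector are drawn. A capital
letter denotes the block of $n$ copies of a variable, so that
$Y_i\in\real^n$.
\item {\em Encoders}: The $i$th message $C_i$ is a function of $Y_i$ taking at
most $e^{nR_i}$ values.
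\item {\em Decoder}: From $C_1,\ldots,C_N$ it computes an estimate $\hat Y_1$
with $\E\|Y_1-\hat Y_1\|^2\le nd$.
\item {\em Problem statement}: Find the closure $\RD^*$ of the set of tuples
$(R,d)=(R_1,\ldots,R_N,d)$ for which such a code exists for some $n$.
\end{itemize}

Tavildar, Viswanath and Wagner \cite{TVW} solved this problem for sources that
can be embedded in a Gauss-Markov tree. Theirs is the only proof of the full
result that we know of. It reduces the problem to a complete binary tree with
encoders at the leaves, and then has three stages. First, an outer bound is
built by composing an inequality of Oohama along the tree, in a pattern that
depends on a subset of the encoders. Next, a near-optimal point of that bound
is perturbed to show that it lies in the inner bound. Both stages need
positive noise variances, which the reduction does not preserve. The third
stage therefore passes to a limit, using a separate semicontinuity theorem of
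Chen and Wagner.

We keep Oohama's inequality, for which we include a short proof, and replace
the three stages by one greedy construction that turns a code directly into
Gaussian test channels. Section~\ref{sec:tree} carries this out when the
decoder wants the root of a tree. Section~\ref{sec:mho} deduces the
many-help-one theorem. Besides the classical Berger-Tung achievability
theorem, we use only elementary information theory, the separating hyperplane
theorem, and Stam's inequality between entropy and Fisher information.

\section{The Rooted Tree Problem}\label{sec:tree}

We work with a form of the problem in which an encoder may sit at any node of
a tree. In this section we
\begin{itemize}
\item describe the sources and the coding problem
(Sections~\ref{sec:gm} and~\ref{sec:problem});
\item recall the inner bound (Section~\ref{sec:inner});
\item compare a code with Gaussian test channels, node by node
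(Section~\ref{sec:compare});
\item conclude that the inner bound is tight (Section~\ref{sec:main}).
\end{itemize}

\subsection{Gauss-Markov Trees}\label{sec:gm}

Let $x=(x_v)$ be zero-mean jointly Gaussian variables indexed by the nodes of
a finite tree. They form a {\em Gauss-Markov tree} if, for each $v$, the groups
of variables on the components left by deleting $v$ are independent given
$x_v$.

Choose a root $o$. Write $p(v)$ for the parent of $v$, $\ch(v)$ for its set of
children, and $T_v$ for the subtree formed by $v$ and its descendants. Put
$x_{p(o)}=0$. If the nodes are listed with parents before children, the Markov
property makes $z_v=x_v-\E[x_v|x_{p(v)}]$ independent of all variables listed
before $x_v$. Hence
\begin{equation}\label{eq:model}
x_v=a_vx_{p(v)}+z_v
\end{equation}
with real constants $a_v$ and independent zero-mean Gaussian noises $z_v$. Any
of the constants and noise variances may be zero.

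\subsection{Problem Statement}\label{sec:problem}

In the {\em rooted tree problem}, encoder $i$ sits at a node $v_i$ and observes
$y_i=x_{v_i}$, while the decoder estimates $X_o$. A node may hold any number
of encoders. Codes and the region $\RD^*$ are otherwise as in the
introduction. The earlier work can be sorted by the shape of the tree:
\begin{itemize}
\item a single edge with an encoder at each end is the one-help-one problem,
solved by Oohama \cite{Oohama97};
\item a star with encoders at the leaves is the CEO problem, solved by Oohama
\cite{Oohama05} and by Prabhakaran, Tse and Ramchandran \cite{PTR04};
\item for a path with pendant leaves, Oohama \cite{Oohama09} found the sum
rate, and the whole region under an additional condition;
\item a complete binary tree with one encoder at each leaf is the binary tree
structure problem of \cite{TVW}, to which that paper reduces the general case.
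\end{itemize}

\subsection{The Separation Strategy}\label{sec:inner}

For $t\in[0,\infty)^N$, define the Gaussian test channels
\[
u_i=\sqrt{t_i}\,y_i+w_i,\qquad i=1,\ldots,N,
\]
where the $w_i$ are standard normal and independent of each other and of $x$.
Write $u_A=(u_i)_{i\in A}$ and $u_{\le k}=(u_1,\ldots,u_k)$, and likewise for
other families. Let $\RDin$ be the set of $(R,d)$ such that, for some $t$,
\[
d\ge\Var(x_o|u_{\le N})\quad\text{and}\quad
\sum_{i\in A}R_i\ge I(y_A;u_A|u_{A^c})\ \text{ for all }
A\subseteq\{1,\ldots,N\}.
\]
This is the inner bound of \cite{TVW}, with each $u_i$ scaled differently. (A
noiseless channel with nonconstant output needs an infinite sum rate, so
allowing one adds no points.) Let $\Co(\cdot)$ denote the closed convex hull.

\begin{lemma}[Berger-Tung inner bound \cite{B78,Tung}]\label{lem:BT}
Vector quantization, binning and time sharing achieve
$\Co(\RDin)\subseteq\RD^*$.
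\end{lemma}

Only the rates of successive decoding will be needed:
\begin{equation}\label{eq:corner}
\tilde R_i=I(x;u_i|u_{\le i-1})=h(u_i|u_{\le i-1})-h(w_i).
\end{equation}
They meet the rate constraints of $\RDin$. Indeed, conditioning each term on
$u_{A^c}$ as well gives
\[
\sum_{i\in A}\tilde R_i\ \ge\ h(u_A|u_{A^c})-h(w_A)=I(y_A;u_A|u_{A^c}).
\]

\subsection{Comparing a Code with Test Channels}\label{sec:compare}

\subsubsection{A Normalization}\label{sec:normal}

In proving $\RD^*\subseteq\Co(\RDin)$ we may assume that {\em every $z_v$ has
variance one}. If $z_o=0$, then $t=0$ puts every nonnegative tuple in $\RDin$
and there is nothing to prove. If $z_v=0$ for some $v\ne o$, then
$x_v=a_vx_{p(v)}$. Delete $v$ and attach each of its children $c$ to $p(v)$,
with coefficient $a_ca_v$. When $a_v\ne0$, move the encoders at $v$ to $p(v)$,
since rescaling an observation changes neither region. When $a_v=0$, discard
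them, since they observe a constant and both regions ask of them only that
$R_i\ge0$. Once no zero noise remains, divide each $x_v$ by the standard
deviation of $z_v$. This rescales $d$ in the same way in both regions.

\subsubsection{Information at a Node}

Fix a code of block length $n$. For each node $v$ and $0\le k\le N$, define
\[
r_v(k)=\frac1nI(X_v;C_{\le k}|X_{p(v)}),\qquad
s_v(k)=I(x_v;u_{\le k}|x_{p(v)}).
\]
Both are finite, vanish at $k=0$, and are nondecreasing in $k$. The numbers
$r_v(N)$ are the noise-quantization rates of \cite{TVW}, and the next
identities are a form of the rate decomposition used there.

Given $X_{p(v)}$, the blocks and messages belonging to $T_v$ are independent of
those outside it. So $r_v(k)$ does not change if we keep only the messages
sent from $T_v$, or if we also condition on blocks outside $T_v$. The same
holds for $s_v(k)$. The chain rule, with parents listed before children, now
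gives
\begin{equation}\label{eq:chain}
\sum_v r_v(k)=\frac1nI(X;C_{\le k})=\frac1nH(C_{\le k}),\qquad
\sum_v s_v(k)=I(x;u_{\le k})=\sum_{i\le k}\tilde R_i .
\end{equation}

The information at a node is tied to the information at its children.

\begin{lemma}\label{lem:local}
For every $v$ and $k$,
\begin{equation}\label{eq:gauss}
e^{2s_v(k)}=1+\sum_{c\in\ch(v)}a_c^2\bigl(1-e^{-2s_c(k)}\bigr)
+\sum_{i\le k:\ v_i=v}t_i .
\end{equation}
If none of the encoders $1,\ldots,k$ sits at $v$, then
\begin{equation}\label{eq:code}
e^{2r_v(k)}\le1+\sum_{c\in\ch(v)}a_c^2\bigl(1-e^{-2r_c(k)}\bigr).
\end{equation}
\end{lemma}
\prf Given in Appendix~\ref{app:local}.

\medskip
Neither part is new. Equation~\eqref{eq:gauss} is the usual recursion for
Gaussian estimation on a tree. Inequality~\eqref{eq:code} is Oohama's
\cite[Lemma~3]{Oohama05}, conditioned on the parent as in \cite{TVW}. We prove
it through Fisher information, the tool that Ekrem and Ulukus \cite{EU14} and
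Wang and Chen \cite{WC14} applied to the vector CEO problem.

\subsubsection{The Greedy Construction}

Suppose the encoders were at the leaves and we chose $t$ to match the code
there. Since \eqref{eq:code} can be strict, the test channels might then carry
more information than the code at the other nodes, and by \eqref{eq:chain}
they would use more rate. We therefore treat $r_v(N)$ as a capacity for node
$v$, and raise $t_1,t_2,\ldots$ in turn until a capacity on the path to the
root is reached. This yields the following lemma, which is the new step.

\begin{lemma}\label{lem:greedy}
For every code and every numbering of the encoders, there is a
$t\in[0,\infty)^N$ such that $s_o(N)=r_o(N)$ and
\begin{equation}\label{eq:tail}
s_v(N)-s_v(k)\le r_v(N)-r_v(k)\qquad\text{for all $v$ and $0\le k\le N$.}
\end{equation}
\end{lemma}
\prf Given in Appendix~\ref{app:greedy}.

\medskip
The rule is in the style of Edmonds' greedy algorithm \cite{Edmonds}, although
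no polymatroid theory is used. A preference for early encoders is also present
in \cite[Appendix~B]{TVW}, where slack at a node is removed on the branch
leading to its last active leaf.

\subsection{Main Result}\label{sec:main}

The equality in Lemma~\ref{lem:greedy} controls the distortion, and the sum of
\eqref{eq:tail} over the nodes controls the rates. We obtain the following
statement, which contains \cite[Theorem~1]{TVW} as the case of a complete
binary tree with one encoder at each leaf.

\begin{theorem}\label{thm:main}
Every rooted tree problem satisfies $\RD^*=\Co(\RDin)$.
\end{theorem}
\prf Given in Appendix~\ref{app:main}.

\section{Tree Embedding and the Many-Help-One Problem}\label{sec:mho}

We return to the problem of the introduction. Its inner bound $\RDin$ is
defined as in Section~\ref{sec:inner}, with $y_1$ in place of $x_o$.

\begin{theorem}[{\cite[Theorem~3]{TVW}}]\label{thm:mho}
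If $y_1,\ldots,y_N$ are among the variables of a Gauss-Markov tree, then the
many-help-one problem satisfies $\RD^*=\Co(\RDin)$.
\end{theorem}
\prf The definition of a Gauss-Markov tree does not involve the root. Take the
node of $y_1$ as the root and apply Theorem~\ref{thm:main}. \hfill$\Box$

\appendix

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

The index $k$ is fixed, so we omit it and ignore the encoders $i>k$.

\subsection{The Gaussian Recursion}

Consider the density of the outputs $(u_i:v_i\in T_v)$ given $x_v=\xi$. We
show by induction from the leaves that, as a function of $\xi$, it is
proportional to $\exp(\ell_v\xi-q_v\xi^2/2)$, where $q_v\ge0$ does not depend
on the outputs. The density has a factor $\exp(-(u_i-\sqrt{t_i}\,\xi)^2/2)$ for
each encoder at $v$, and for each child $c$ a factor
\[
\int\exp\Bigl(\ell_c\eta-\frac{q_c\eta^2}{2}-\frac{(\eta-a_c\xi)^2}{2}\Bigr)
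d\eta\ \propto\
\exp\Bigl(\frac{a_c\ell_c}{1+q_c}\,\xi-\frac{a_c^2q_c}{1+q_c}\,
\frac{\xi^2}{2}\Bigr).
\]
So it has the stated form, with
$q_v=\sum_{i:v_i=v}t_i+\sum_{c}a_c^2q_c/(1+q_c)$. Given $x_{p(v)}$, the
variance of $x_v$ is $1$ before the outputs are seen and $1/(1+q_v)$
afterwards. Thus $e^{2s_v}=1+q_v$, and \eqref{eq:gauss} follows.

\subsection{Two Classical Inequalities}

If $Z$ is standard normal in $\real^n$ and $M$ is any random variable, the
maximum entropy property of the Gaussian gives the rate-distortion bound
\begin{equation}\label{eq:rd}
\E\bigl\|Z-\E[Z|M]\bigr\|^2\ge n\,e^{-2I(Z;M)/n}.
\end{equation}
If $f$ is a smooth positive density on $\real^n$ with finite second moment and
Fisher information $J(f)=\int\|\nabla\log f\|^2f$, then Stam's inequality
(\cite{Stam}; see \cite{DCT} for general $n$) states that
\begin{equation}\label{eq:stam}
\frac n2\log(2\pi e)-h(f)\le\frac n2\log\frac{J(f)}{n}.
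\end{equation}

\subsection{The Inequality for Codes}

For $c\in\ch(v)$, let $M_c$ be the tuple of messages sent from $T_c$, and put
$M=(M_c)_{c\in\ch(v)}$. Since no encoder sits at $v$, these are all the
messages from $T_v$. By \eqref{eq:model},
\begin{equation}\label{eq:rz}
nr_v=\frac n2\log(2\pi e)-h(Z_v|X_{p(v)},M),\qquad nr_c=I(Z_c;X_v,M_c).
\end{equation}
Let $\varphi$ be the standard normal density on $\real^n$. Given $X_{p(v)}$ and
$X_v=\xi$, the $M_c$ are independent, with laws
\[
g_c(m|\xi)=\int\prob(M_c=m\,|\,X_c=\eta)\,\varphi(\eta-a_c\xi)\,d\eta .
\]
For each value $m$ of positive probability, this is a positive smooth function
of $\xi$. Differentiating under the integral gives
\[
\nabla_\xi\log g_c(m|\xi)=a_c\,\E[Z_c\,|\,X_v=\xi,\ M_c=m].
\]
By Bayes' rule, the density of $Z_v$ given $(X_{p(v)},M)$ is
\[
f(z)\ \propto\ \varphi(z)\prod_{c\in\ch(v)}g_c(M_c\,|\,a_vX_{p(v)}+z).
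\]
It is smooth, positive and bounded by a multiple of $\varphi$, and
\[
\nabla\log f(Z_v)=-Z_v+\sum_{c\in\ch(v)}a_c\hat Z_c,\qquad
\text{where }\hat Z_c=\E[Z_c|X_v,M_c].
\]
The terms on the right are orthogonal: given $(X_{p(v)},X_v)$, the vector
$Z_v$ is fixed and the $\hat Z_c$ are independent with mean $\E[Z_c|X_v]=0$.
Also, by \eqref{eq:rd} and \eqref{eq:rz},
\[
\E\|\hat Z_c\|^2=n-\E\|Z_c-\hat Z_c\|^2\le n\bigl(1-e^{-2r_c}\bigr).
\]
Now average \eqref{eq:stam} over $(X_{p(v)},M)$, using \eqref{eq:rz} on the
left and Jensen's inequality on the right. The result is
\[
e^{2r_v}\le\frac{\E J(f)}{n}
=1+\frac1n\sum_{c\in\ch(v)}a_c^2\,\E\|\hat Z_c\|^2
\le1+\sum_{c\in\ch(v)}a_c^2\bigl(1-e^{-2r_c}\bigr),
\]
which is \eqref{eq:code}. \hfill$\Box$

\section{Proof of Lemma~\ref{lem:greedy}}\label{app:greedy}

Regard $s_v=I(x_v;u_{\le N}|x_{p(v)})$ as a function of $t$. By
\eqref{eq:gauss}, it is continuous and nondecreasing, vanishes at $t=0$, and
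depends only on the $t_i$ with $v_i\in T_v$. Moreover $s_{v_i}\to\infty$ as
$t_i\to\infty$. Call a node $v$ {\em full} if $s_v=r_v(N)$, and {\em blocked}
if it or one of its ancestors is full. Start from $t=0$ and perform the
following step for $k=1,\ldots,N$.
\begin{quote}
{\em Step $k$}: Raise $t_k$ to the least value, possibly zero, at which $v_k$
is blocked.
\end{quote}
By the properties just listed, this value exists, and $s_v\le r_v(N)$ holds at
all nodes throughout. A full node therefore stays full, and a blocked node
stays blocked. A channel with $t_i=0$ outputs pure noise, so the value of
$s_v$ after $k$ steps equals $s_v(k)$ for the final $t$.

Fix $0\le k\le N$ and consider a node $v$ after $k$ steps.
\begin{itemize}
\item {\em If $v$ is blocked, then $s_v(N)=s_v(k)$.} Every node of $T_v$ is
blocked, so the later encoders in $T_v$ all receive $t_i=0$.

\item {\em If $v$ is not blocked, then $s_v(k)\ge r_v(k)$.} We use induction
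from the leaves. Each child $c$ of $v$ is either full or not blocked. In the
first case $s_c(k)=r_c(N)\ge r_c(k)$, and in the second $s_c(k)\ge r_c(k)$ by
induction. The nodes $v_1,\ldots,v_k$ are all blocked, so none of the first
$k$ encoders sits at $v$. Lemma~\ref{lem:local} then gives
\[
e^{2s_v(k)}=1+\sum_{c}a_c^2\bigl(1-e^{-2s_c(k)}\bigr)
\ge1+\sum_{c}a_c^2\bigl(1-e^{-2r_c(k)}\bigr)\ge e^{2r_v(k)},
\]
where the sums run over $\ch(v)$ and are empty if $v$ is a leaf.
\end{itemize}
For a blocked node, \eqref{eq:tail} holds because its left side is zero. For
any other node it follows from $s_v(N)\le r_v(N)$ and $s_v(k)\ge r_v(k)$.
Finally, after $N$ steps the root is either full or not blocked. In both cases
$s_o(N)\ge r_o(N)$, and hence $s_o(N)=r_o(N)$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

By Lemma~\ref{lem:BT}, and because $\Co(\RDin)$ is closed, it is enough to show
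that a tuple $(R,d)$ attained by a code lies in $\Co(\RDin)$. We assume the
normalization of Section~\ref{sec:normal}.

For any numbering of the encoders, take $t$ from Lemma~\ref{lem:greedy} and
$\tilde R$ from \eqref{eq:corner}. Applying \eqref{eq:rd} to $X_o$ gives
\[
\Var(x_o|u_{\le N})=e^{-2s_o(N)}=e^{-2r_o(N)}\le d,
\]
so $(\tilde R,d)\in\RDin$. Summing \eqref{eq:tail} over $v$ and using
\eqref{eq:chain} gives
\begin{equation}\label{eq:sums}
\sum_{i>k}\tilde R_i\le\frac{H(C_{\le N})-H(C_{\le k})}{n}\le\sum_{i>k}R_i,
\qquad 0\le k<N.
\end{equation}

Let $K=\Co\{R':(R',d)\in\RDin\}$. This set is nonempty, closed and convex, and
adding a nonnegative vector to one of its points keeps the point in $K$. If
$R\notin K$, there is thus a vector $\mu$, necessarily nonnegative, with
$\mu\cdot R<\mu\cdot R'$ for all $R'\in K$. Number the encoders so that
$\mu_1\le\cdots\le\mu_N$, put $\mu_0=0$, and let $\tilde R\in K$ be the point
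constructed above for this numbering. By \eqref{eq:sums},
\[
\mu\cdot(R-\tilde R)=\sum_{k=0}^{N-1}(\mu_{k+1}-\mu_k)
\sum_{i>k}(R_i-\tilde R_i)\ge0,
\]
a contradiction. Hence $R\in K$, and so $(R,d)\in\Co(\RDin)$. \hfill$\Box$

\end{document}
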